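\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\rk}{\mathop{\rm rank}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{On generation of $SL(n,\Z)$ by conjugates of a single matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\in SL(n,\Z)$, let $\nu$ be the least codimension of an eigenspace of $g$ modulo a prime. At least $n/\nu$ conjugates of $g$ are needed to generate $SL(n,\Z)$. We prove that, for $n\geq 192$ and every $g$ with $\nu>0$, the minimum number is exactly $\lceil n/\nu\rceil$, unless $\nu$ lies in one of two intervals of bounded length, where it may be larger by one. In particular, two conjugates of $g$ generate $SL(n,\Z)$ as soon as no eigenspace of $g$ modulo a prime has dimension greater than $n/2-13$.
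\end{abstract}

\maketitle

\section{Introduction}

For an element $g$ of a group $G$, let $\alpha_G(g)$ be the least number of conjugates of $g$ that generate $G$. This number is tied to eigenvalues: if $G$ is an irreducible linear group of degree $n>1$ and $g$ has an eigenspace of codimension $\nu$, then $n\leq \nu\,\alpha_G(g)$. Di Martino, Pellegrini and Zalesski (\cite{DMPZ}) computed $\alpha_G(g)$ for most classes of the sporadic simple groups, and used this inequality to find the representations in which an element of prime-power order is almost cyclic. Read in the other direction, the inequality is an obstruction to generation, and it is natural to ask whether it is the only one.

Much is known for special linear groups over fields. Guralnick and Saxl (\cite{GS}) proved that $n$ conjugates of any non-scalar element generate $SL(n,q)$, for $n\geq 5$. The bound of Liebeck and Shalev (\cite{LS}) for covering numbers shows that $Cn/\nu$ conjugates suffice, where $C$ is an unspecified constant. Over uncountable algebraically closed fields, Gerhardt (\cite{Ge}) determined which lists of classes of $SL_n$ contain generators of a Zariski dense subgroup; see \cite{BGG} for other algebraic groups.

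In this paper we consider the group $G=SL(n,\Z)$. Here a single choice of conjugates has to work modulo all primes at once. Even this is not enough, because a subgroup of infinite index can map onto every finite quotient. To our knowledge, the previous results are of three kinds. If the conjugates of $g$ generate $G$, then bounded generation gives a bound for $\alpha_G(g)$ in terms of $n$ (see \cite{KLM}, and also \cite{Mo}). Meiri (\cite{Me}) proved that a matrix which is cyclic over $\Q$, together with a suitable unipotent matrix, generates a subgroup of finite index. Finally, there are sharp results for particular matrices: for instance, Gow and Tamburini (\cite{GT}) showed that a unipotent Jordan block and its transpose generate $G$ if $n\neq 4$.

We allow $g$ to be arbitrary. For a prime $p$, put
$$\nu_p(g)=\min_{\lambda\in\overline{\F}_p}\rk\,(g-\lambda \bmod p),\qquad \nu(g)=\min_p\nu_p(g).$$
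Our main result, Theorem \ref{main}, states that for $n\geq192$ and $\nu(g)>0$
$$\alpha_G(g)=\lceil n/\nu(g)\rceil ,$$
unless $n/3\leq\nu(g)<n/3+32$ or $n/2\leq \nu(g)<n/2+13$. In these two intervals $\alpha_G(g)$ exceeds the right-hand side by at most one, and we do not decide between the two values. Outside them, generation by conjugates obeys a local-global principle. The same formula follows for $SL(n,p)$, uniformly in $p$, which sharpens the bounds of \cite{GS} and \cite{LS} for these groups. The proofs use neither the classification of finite simple groups nor the congruence subgroup property.

\smallskip
The method can be outlined as follows. We have no normal form for $g$, but we can control certain commutators $c=hgh^{-1}g^{-1}$, each of which costs two conjugates of $g$. When four or more conjugates are available, transvections are obtained from commutator relations among several such elements (Section \ref{four}). With three or two conjugates there is no room for this. Instead, we solve a system of linear equations which forces a power of $c$ to differ from the identity by a matrix of rank at most four (Sections \ref{three} and \ref{two}). The idea of reaching elementary matrices through a high power of a word is familiar from the work on $(2,3)$-generation and Hurwitz generation (\cite{TWG}, \cite{LTW}), where the generators can be designed for the purpose. The passage from one prime to all primes relies on Ekedahl's sieve (\cite{Ek}).

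\medskip
{\bf Notation}. Throughout, $G=SL(n,\Z)$, $g\in G$ and $\nu=\nu(g)$. The columns form the lattice $V=\Z^n$, and the rows (covectors) form its dual $V^*$. The annihilator of $D\subseteq V$ is $D^\perp$, and $E_{ij}$ is a matrix unit.

A list of vectors or covectors is \emph{primitive} if it is part of a basis, that is, if it is linearly independent modulo every prime. We use the same letter for a primitive list of vectors, the matrix with these columns, and the lattice they span. By the Smith normal form, an integral bilinear form whose rank modulo every prime is at least $m$ has an $m\times m$ identity submatrix in suitable bases. For monic $\psi\in\Z[t]$, the dual of $\Z[t]/(\psi)$ is generated, as a $\Z[t]$-module, by the coefficient of $t^{\deg\psi-1}$.

A \emph{block of size $m$} is a conjugate of the group $\diag(SL(m,\Z),1)$. Conjugacy under $GL(n,\Z)$ and under $G$ coincide for blocks, and also for matrices $\diag(\gamma,1)$ with $\gamma$ of size less than $n$.

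\section{Basic machinery}\label{mach}

We begin with the lower bound, which is well known (cf. \cite[Lemma 2.1]{DMPZ}).

\begin{lemma}\label{lower}
If $n>1$ and $r$ conjugates of $g$ generate $SL(n,p)$ modulo $p$, then $r\nu_p(g)\geq n$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_r$ be the conjugates and $\lambda\in\overline\F_p$. The sum of the images of the $g_i-\lambda$ is a non-zero invariant subspace of $\overline\F_p^{\,n}$, hence the whole space.
\end{proof}

From now on we assume $\nu>0$. If $a=1+M$ and $b=1+N$ are invertible, then
\begin{equation}\label{c1}
b^{-1}aba^{-1}=1+b^{-1}(MN-NM)a^{-1}.
\end{equation}
In particular,
\begin{equation}\label{c2}
NM=0\quad\Longrightarrow\quad 1+MN\in\langle a,b\rangle .
\end{equation}

For $v\in V$ and $f\in V^*$ with $fv=0$, put $T(v,f)=1+vf$. Let $H\leq G$. Then
$$A(f)=\{v\in\ker f: T(v,f)\in H\}$$
is a sublattice of $V$, and $A(fa)=a^{-1}A(f)$ for $a\in H$.

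A \emph{triangle} in $H$ consists of vectors $e_i$ and covectors $f_i$, $i\in\Z/3$, such that $f_ie_j=\delta_{ij}$ and $T(e_i,f_{i+1})\in H$. Let $S$ and $S^*$ be the spans of the $e_i$ and of the $f_i$, and let $K=\bigcap\ker f_i$. By (\ref{c2}), $H$ contains the block $SL(S)$ which fixes $K$. This block is transitive on the primitive elements of $S^*$. Hence the lattice $A=S\oplus(A(f_1)\cap K)$ satisfies
$$A(f)=A\cap\ker f\quad\textrm{for every primitive } f\in S^*.$$
Dually, there is a lattice $\Lambda\supseteq S^*$ in $V^*$ such that, for primitive $v\in S$ and $fv=0$, we have $T(v,f)\in H$ if and only if $f\in\Lambda$. The letters $A$ and $\Lambda$ will always denote the two lattices attached to the triangle under discussion.

\begin{lemma}\label{crit}
Suppose that $H$ contains a triangle.
\begin{enumerate}
\item Let $a\in H$. If $fav=1$ for some $f\in\Lambda$ and $v\in A$, then $aA=A$ and $\Lambda a=\Lambda$. This holds, in particular, if $a$ fixes some $e_i$.
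\item Let $L\subseteq A$ have rank $m\geq3$, and suppose that $\Lambda$ restricts onto $\Hom(L,\Z)$. Then $H$ contains a block of size $m$. In particular, $H=G$ if $A=V$ and $\Lambda=V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that if $u\in aA$, $\phi\in V^*$ and $\phi u=1$, then $A(\phi)\subseteq aA$. Let $x\in A(\phi)$. Since $S^*a^{-1}$ has rank three, it contains a primitive $f'$ with $f'u=f'x=0$. Now $A(f')=aA\cap\ker f'$, so $T(u,f')\in H$. By (\ref{c2}) with $M=x\phi$ and $N=uf'$, we get $x\in A(f')\subseteq aA$, as claimed.

Choose a primitive $x\in S\cap\ker f$. Then $x\in A(f)$, and the claim with $u=av$ gives $x\in aA$. Changing the basis of $S$, we may assume $x=e_1$. The claim with $u=e_1$ gives $A(f_1)\subseteq aA$. Thus $a^{-1}A\subseteq A$, and equality holds because $a\in\Z[a^{-1}]$. The assertion on $\Lambda$ follows by transposition.

(2) The pairing between $\Lambda$ and $A$ has rank at least $m$ modulo every prime. So the pairing between $\Lambda\cap S^\perp$ and $A\cap K$ has rank at least $m-3$ modulo every prime, and these lattices contain $f_4,\ldots,f_m$ and $e_4,\ldots,e_m$ with $f_ie_j=\delta_{ij}$. The elements $T(e_i,f_1)$ and $T(e_1,f_i)$, $2\leq i\leq m$, lie in $H$ and generate a block of size $m$.
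\end{proof}

\begin{lemma}\label{tri}
\begin{enumerate}
\item Let $c_i=1+U_i\Phi_i\in H$ for $i\in\Z/3$, where $U_i$ is $n\times m$ and $\Phi_i$ is $m\times n$. Suppose that a column $x$ and a row $y$ satisfy
$$yx=0,\quad y\Phi_iU_ix=1,\quad \Phi_iU_{i+1}=xy,\quad \Phi_{i+1}U_i=0 .$$
Then $e_i=U_ix$, $f_i=y\Phi_i$ is a triangle, and the $c_i$ preserve $A$ and $\Lambda$.
\item Let $T(e,f),c\in H$, with $fce=fc^{-2}e=1$ and $fc^{-1}e=fc^2e=0$. Then $e_i=c^ie$, $f_{i+1}=fc^{-i}$ $(i=0,1,2)$ is a triangle, and $c$ preserves $A$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the hypotheses give $f_ie_j=\delta_{ij}$. In (1), $T(e_i,f_{i+1})\in H$ by (\ref{c2}), and $c_{i+1}$ fixes $e_i$. In (2), the three transvections are conjugates of $T(e,f)$. Now apply Lemma \ref{crit}(1).
\end{proof}

We will use Ekedahl's sieve in the following form.

\begin{lemma}\label{sieve}
Let $\mathcal Z$ be the zero set of a family of integral polynomials in $N$ variables, and put $\varepsilon_p=|\mathcal Z(\F_p)|/p^N$. If $\varepsilon_p<1$ for every $p$ and $\varepsilon_p=O(p^{-2})$, then some point of $\Z^N$ lies outside $\mathcal Z$ modulo every prime.
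\end{lemma}

\begin{proof}
Suppose that $\mathcal Z$ has a component of codimension at most one over $\overline\Q$. The Lang--Weil estimate then gives $\varepsilon_p\gg p^{-1}$ for the large primes that split completely in its field of definition, a contradiction. So $\mathcal Z$ has codimension at least two. In this case the required points have density $\prod_p(1-\varepsilon_p)>0$, by \cite{Ek} (see also \cite[\S9.3]{PS}).
\end{proof}

In all our applications $\mathcal Z$ is defined by the vanishing of minors. To estimate $\varepsilon_p$ we use the following remark. Let $w_1,\ldots,w_k\in\F_p^n$ be independent and uniformly distributed, and let $q_1,\ldots,q_k\in\F_p[t]$ have greatest common divisor $q$. Then
\begin{equation}\label{unif}
\sum q_i(g)w_i\ \textrm{ is uniformly distributed on the image of } q(g).
\end{equation}

Call a sublattice $W\subseteq V$ \emph{movable} if $W\cap gW=0$ and $W\oplus gW$ is a direct summand of $V$. We then write $D=W\oplus gW$.

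\begin{lemma}\label{mov}
If $1\leq k\leq\nu$, $3k\leq n$ and $2k+8\leq n$, there is a movable lattice of rank $k$.
\end{lemma}

\begin{proof}
Let $\nu_0\geq\nu$ be the least rank of $g-\lambda$ for $\lambda\in\overline\Q$.

First suppose that $\nu_0>k$, so that $\nu_p(g)>k$ for almost all $p$. We apply Lemma \ref{sieve} to the $n\times k$ matrices $W$ for which $(W,gW)$ has rank less than $2k$. Such a $W$ satisfies a relation $\sum q_i(g)w_i=0$ with $\deg q_i\leq1$. By (\ref{unif}), the relations with $q=1$ contribute at most $p^{2k-n}\leq p^{-8}$ to $\varepsilon_p$. The others say that $(g-\lambda)W$ has rank less than $k$ for some $\lambda\in\F_p$. Those $\lambda$ with $\rk(g-\lambda)\geq n/2$ contribute at most $p^{1+k-n/2}\leq p^{-3}$. At most one $\lambda$ remains, and if $\rho=\rk(g-\lambda)$, it contributes $1-\prod_{i=\rho-k+1}^{\rho}(1-p^{-i})$. This is less than $0.72$ since $\rho\geq k$, and it is $O(p^{-2})$ when $\rho>k$. So Lemma \ref{sieve} applies.

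Next suppose that $\nu_0=k$. The corresponding $\lambda$ has multiplicity greater than $n/2$, so it is rational and equals $\pm1$. As $g-\lambda$ has rank $k$ over every field, $g-\lambda=U\Phi$ with primitive $U$ and $\Phi$ of rank $k$. Choose $W_0$ with $\Phi W_0=1$, so that $V=W_0\oplus\ker\Phi$. Write $\ker\Phi=L\oplus L'$, where $L$ has rank $k$ and contains the projection of $U$. Choose a primitive list $W_1$ of $k$ vectors in $L'$, and let $W$ be the matrix $W_0+W_1$. Then $(W,U)$ is primitive and $gW=\lambda W+U$.
\end{proof}

\begin{lemma}\label{comm}
Let $W$ be movable, let $\eta\in SL(W)$, and let $F:V\to W$ be a linear map which equals $\eta-1$ on $W$ and vanishes on $gW$. Put
$$h=1+F\in G,\qquad c=hgh^{-1}g^{-1},\qquad M=Fg^{-1}|_W .$$
\begin{enumerate}
\item We have $c=1+F-g\eta^{-1}Fg^{-1}$ and $Fc=\eta F$. For $w\in W$,
$$cw=\eta w-g\eta^{-1}Mw,\qquad cgw=g\eta^{-1}w .$$
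\item If $\eta-1\in GL(W)$, then $V=D\oplus\ker(c-1)$.
\item If $M=\Xi-\eta\Xi\eta$ with $\Xi\in\End(W\otimes\Q)$, then $c(1+g\Xi)=(1+g\Xi)\eta$ on $W$, and for $e\geq1$
$$c^e-1=(1+g\Xi)\Big(\sum_{j=0}^{e-1}\eta^j\Big)F-g\Big(\sum_{j=0}^{e-1}\eta^{-j}\Big)(\eta^{-1}Fg^{-1}+\Xi F).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $h^{-1}=1-\eta^{-1}F$ and $FgW=0$. In (2), $c-1$ maps $V$ into $D$ and is invertible on $D$. The first assertion of (3) is immediate from (1). For the second, multiply
$$c-1=(1+g\Xi)F-g(\eta^{-1}Fg^{-1}+\Xi F)$$
on the left by $1+c+\cdots+c^{e-1}$.
\end{proof}

\section{Generation by four or more conjugates}\label{four}

Once a block is available, each further conjugate of $g$ can enlarge it by $\nu$.

\begin{lemma}\label{ext}
Suppose that there is a movable lattice of rank $k$. Let $B$ be a block of size $m$, where $m\geq\max(3,2k)$ and $m+k\leq n$. Then $B$ and a suitable conjugate of $g$ generate a group containing a block of size $m+k$.
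\end{lemma}

\begin{proof}
Let $W$ be movable, and choose a $k\times n$ matrix $F$ with $FW=0$ and $FgW=1$. Then $V=D\oplus(\ker F\cap\ker Fg)$. In the second summand choose a primitive list $(X_1,X_2)$, where $X_1$ has $k$ columns and $X_2$ has $m-2k$. Let $Y_1,Y_2$ be dual rows vanishing on $D$. The columns $(W,\,gW+X_1,\,X_2)$ and the rows $F,\,Fg+Y_1,\,Y_2$ pair unimodularly, so they define a block of size $m$. After a conjugation we may assume that it is $B$.

For a triangle of elementary matrices of $B$, viewed in $H=\langle B,g\rangle$, the lattices $A$ and $\Lambda$ contain these columns and rows. They are $g$-invariant, since $FgW=1$. Hence $A$ contains $W,gW,X_1,X_2$, and $\Lambda$ contains the rows of $F,Fg,Y_1,Y_2$. Apply Lemma \ref{crit}(2).
\end{proof}

It remains to produce a first block without wasting any conjugates. We give one construction for small $\nu$ and another for large $\nu$.

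\begin{propo}\label{twelve}
If $1\leq k\leq\nu$ and $12k\leq n$, then twelve conjugates of $g$ generate a group containing a block of size $12k$.
\end{propo}

\begin{proof}
Put $m=2k$. Take $W$ from Lemma \ref{mov}, $F$ as in the previous proof, and $h=1+WF$. Then $c=hgh^{-1}g^{-1}=1+U\Phi$, where
$$U=(W,gW),\qquad \Phi=\begin{pmatrix}F-Fg^{-1}\\ -Fg^{-1}\end{pmatrix}$$
are primitive. Put $a=\Phi U$. Let $x$ be the $(k+1)$-st standard column and $y$ the first standard row of length $m$. Then $yx=0$ and $yax=1$.

Every matrix $1+U'\Phi'$ with $U',\Phi'$ primitive and $\Phi'U'=a$ is conjugate to $c$ in $G$. Indeed, we may assume $U=U'=\binom10$, $\Phi=(a,b)$ and $\Phi'=(a,b')$. The columns of $b$, and those of $b'$, generate $\Z^m/a\Z^m$. As $n-m>m$, the group $SL(n-m,\Z)$ is transitive on the generating $(n-m)$-tuples of this abelian group. So $b'=aX+bQ$ with $\det Q=1$, and $\left(\begin{smallmatrix}1&X\\0&Q\end{smallmatrix}\right)$ gives the conjugation.

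Let $P$ be the permutation matrix of the cycle $(1,2,\ldots,3m)$, and put
$$\Gamma_0=\begin{pmatrix}a&xy&0\\0&a&xy\\xy&0&a\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\Gamma_0&\Gamma_0^2+P\\1&\Gamma_0\end{pmatrix}\in GL(6m,\Z).$$
Let $L$ be spanned by the first $6m$ basis vectors of $V$, divided into six lists $U_1,\ldots,U_6$ of length $m$. Let $\Phi_i$ be the $i$-th group of $m$ rows of $\Gamma$, extended by zeros. The matrices $c_i=1+U_i\Phi_i$ are conjugates of $c$, so it suffices to find the block in $H=\langle c_1,\ldots,c_6\rangle$. Lemma \ref{tri}(1) applies to $c_1,c_2,c_3$. Moreover $c_{i+3}$ fixes $e_j$ for $j\neq i$. Hence $A$ and $\Lambda$ are $H$-invariant.

We claim that the ring $\mathcal R$ generated by the $N_i=(c_i-1)|_L$ is $\End(L)$. It contains $\Gamma=\sum N_i$, hence $\Gamma^{-1}$, hence the projections $N_i\Gamma^{-1}$ onto the $U_i$. So it contains each block of $\Gamma$, placed in its own position. In particular it contains $\diag(P,0)$, $\diag(0,P)$, and a matrix unit in each of the two diagonal quarters. Therefore it contains both diagonal quarters. Each off-diagonal quarter of $\Gamma$ has an entry $1$: for the upper one, note that the $(2,1)$ block of $\Gamma_0^2$ is $xyxy=0$. The claim follows. Thus $A\supseteq L$ and $\Lambda$ restricts onto $\Hom(L,\Z)$, and Lemma \ref{crit}(2) applies.
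\end{proof}

\begin{propo}\label{fourc}
Let $8\leq k_i\leq\min(\nu,n/3)$ for $i=1,2$. Let $m\leq n$ be equal to $2k_1+2k_2$ or to $2k_1+2k_2-1$. Then four conjugates of $g$ generate a group containing a block of size $m$.
\end{propo}

\begin{proof}
\emph{An almost cyclic commutator.} For $k=k_i$, put
$$\chi=(t^2-1)(t^{k-2}-(-1)^k)+t^{\lfloor k/2\rfloor+1},$$
and let $\eta$ be its companion matrix. Then $\det\eta=1$ and $\chi(1)=1$. Let $\chi^*$ be the characteristic polynomial of $\eta^{-1}$. The difference $\chi-\chi^*$ is a power of $t$ times $t^2-1$ if $k$ is even, and a power of $t$ times $t+1$ if $k$ is odd. It follows that $(\chi,\chi^*)=\Z[t]$. By Lemmas \ref{mov} and \ref{comm}, some commutator $hgh^{-1}g^{-1}$ is conjugate to $\diag(\gamma_i,1)$, where $\gamma_i$ is multiplication by $t$ on $R_i=\Z[t]/(\chi\chi^*)$. The map $a_i=\gamma_i-1$ is invertible. We omit the index $i$ when the context determines it.

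\smallskip
\emph{Two conjugates of it.} Put $\delta=-1$ if $m$ is even and $\delta=0$ if $m$ is odd. Put $\theta_7=\theta_8=\theta_{13}=1$, $\theta_{14}=\theta_{15}=2$, and $\theta_j=0$ otherwise. Define $X:\Z^2\to R$ and $\tilde Y,Y:R\to\Z^2$ by
$$X=(t^3,t^{11}),\qquad \tilde Yt^j=\binom{1}{\delta+\theta_j}\quad(0\leq j<2k),\qquad Y=\tilde Ya .$$
Let $y_1,y_2$ be the rows of $Y$. Up to sign, $y_1$ is the coefficient of $t^{2k-1}$, so it generates the dual of $R$. The matrices $\mu_j=Y\gamma^jX$ satisfy
$$\mu_{-3}=-E_{22},\quad \mu_{-2}=\mu_{-1}=\mu_0=0,\quad \mu_1=\mu_2=E_{22},\quad\mu_3=E_{21}.$$
Also $J=Ya^{-1}X=\left(\begin{smallmatrix}1&1\\ \delta&\delta\end{smallmatrix}\right)$. Consider the endomorphism
$$\Gamma=\begin{pmatrix}a_1&X_1Y_2\\X_2Y_1&a_2\end{pmatrix}$$
of $R_1\oplus R_2$. Eliminating $a_1$ shows that its cokernel is that of $1-a_2^{-1}X_2JY_2$, and hence that of $1-J^2$. This is $0$ if $\delta=-1$ and $\Z$ if $\delta=0$. So $\Gamma=\Phi U$, where $U=(U_1,U_2)$ maps onto a lattice $L$ of rank $m$ and $\Phi=\binom{\Phi_1}{\Phi_2}$ is a split injection of $L$. Regard $L$ as a summand of $V$, and extend $\Phi$ by zero on a complement. Since $\Phi_iU_i=a_i$ is invertible, $c_i=1+U_i\Phi_i$ is conjugate to $\diag(\gamma_i,1)$. Put $H=\langle c_1,c_2\rangle$, and note that $c_iU_i=U_i\gamma$ and $\Phi_ic_i=\gamma\Phi_i$.

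\smallskip
\emph{A triangle.} As $\mu_0=\mu_{-1}=0$, the element $c_2$ fixes $U_1X$, and $c_1$ fixes $Y\Phi_2$ and $U_2\gamma^{-1}X$. So (\ref{c1}) gives
$$c_1^j(c_2^{-1}c_1c_2c_1^{-1})c_1^{-j}=1+P_j-Q_j,$$
where $P_j=U_1\gamma^jXY\Phi_2$ and $Q_j=U_2\gamma^{-1}XY\gamma^{-1-j}\Phi_1$. For the same reason $P_iP_j=Q_iQ_j=P_iQ_j=0$, whereas
$$Q_iP_j=U_2\gamma^{-1}X(\mu_{j-i}-\mu_{j-i-1})Y\Phi_2 .$$
Thus $Q_1P_0=0$ and $Q_0P_1=ef$, where $e=U_2t^{10}$ and $f=y_2\Phi_2$. By (\ref{c2}), $T(e,f)\in H$. The number $fc_2^je$ is the $(2,2)$ entry of $\mu_j-\mu_{j-1}$, so Lemma \ref{tri}(2) applies with $c=c_2$. Since $c_1$ fixes $e$, both $A$ and $\Lambda$ are $H$-invariant.

Now $A$ contains $U_2t^{10}$, hence $U_2R_2$, hence $(c_1-1)U_2t^{12}=U_1t^{11}$, hence $L$. Similarly $\Lambda$ contains $y_2\gamma^3\Phi_2(c_1-1)=y_1\Phi_1$, and so all rows of $\Phi_1$. It then contains $y_2\gamma^3\Phi_1(c_2-1)=y_1\Phi_2$, and so all rows of $\Phi$. Apply Lemma \ref{crit}(2).
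\end{proof}

\section{Generation by three conjugates}\label{three}

We first show that the commutator can be given finite order. Some care is needed because $g$ may satisfy a quadratic equation modulo certain primes.

\begin{lemma}\label{finite}
Let $\chi$ be a product of cyclotomic polynomials with $\chi(1)=1$. Suppose that its degree $k$ satisfies $6\leq k\leq\nu-6$ and $2k+4\leq n$. Then some $hgh^{-1}g^{-1}$ with $h\in G$ is conjugate to $\diag(C,C,1)$, where $C$ is the companion matrix of $\chi$.
\end{lemma}

\begin{proof}
Since $\nu>0$, the pair $(1,g)$ is primitive in $\End(V)$. So we can write
$$g^{-1}=\tau+\beta g+Ng',\qquad\tau,\beta,N\in\Z,$$
where $(1,g,g')$ is primitive.

We claim that there is a movable $W$ of rank $k$ such that $g'W\not\subseteq D$ modulo every prime. Take random $w_1,\ldots,w_k\in\F_p^n$. By (\ref{unif}), $(W,gW)$ has rank less than $2k$ with probability at most $p^{2k-n}+p^{k+1-\nu}$. For $i\leq 3$, consider the relations $g'w_i=\sum_jq_j(g)w_j$ with $\deg q_j\leq1$. Those with $q_j\neq0$ for some $j\neq i$ have total probability at most $p^{2k-n}+p^{k+2-\nu}$. The others say that $w_i$ lies in the kernel of one of $p^2$ non-zero matrices $g'-q_i(g)$. Two of these differ by a matrix of rank at least $\nu$, so at most one has rank less than $\nu/2$. The latter events are independent for $i=1,2,3$. Altogether
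$$\varepsilon_p\leq4p^{2k-n}+4p^{k+2-\nu}+(p^{-1}+p^{2-\nu/2})^3\leq3p^{-2},$$
and Lemma \ref{sieve} proves the claim.

Consequently $\pi=fg'|_W$ is primitive for some $f\in D^\perp$. Choose $\eta\in\End(W)$ with characteristic polynomial $\chi$ so that $\pi,\pi\eta,\ldots,\pi\eta^{k-1}$ is a basis of the dual of $W$. As $\chi(1)=1$, neither $t-1$ nor $t+1$ divides $\chi$, and $\det\eta=1$. Let $F_0$ be any map as in Lemma \ref{comm}. For $z\in W$ the map $F=F_0+zf$ is another one, and for it
$$M=\tau(\eta-1)+N(F_0g'|_W+z\pi).$$
Let $\mathcal S$ be the image of $\Xi\mapsto\Xi-\eta\Xi\eta$ on $\End(W\otimes\Q)$. It contains $\eta-1$, which is the image of $-(1+\eta)^{-1}$. Write $F_0g'|_W=\sum z_j\pi\eta^j$ with $z_j\in W$. Since $z_j\pi\eta^j\equiv\eta^{-j}z_j\pi$ modulo $\mathcal S$, the choice $z=-\sum\eta^{-j}z_j$ gives $M\in\mathcal S$.

By Lemma \ref{comm}, $V=D\oplus\ker(c-1)$, and $c$ acts on $D\otimes\Q$ as $\eta\oplus\eta^{-1}$. Hence $D$ is a $\Z[t]/(\chi)$-module. Both $gW$ and $D/gW$ are free of rank one over this ring, so $D$ is free of rank two.
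\end{proof}

\begin{propo}\label{threec}
If $n\geq168$ and $\nu\geq n/3+32$, then three conjugates of $g$ generate $G$.
\end{propo}

\begin{proof}
Consecutive integers prime to $30$ differ by at most $6$. So there is $b$ prime to $30$ such that $k=4b-2$ satisfies $n/3+2\leq k<n/3+26$. Put $l=k-2$ and
$$\chi_0=t^2-t+1,\qquad\chi_1=\frac{(t^{5b}-1)(t-1)}{(t^5-1)(t^b-1)},\qquad R=\Z[t]/(\chi_1).$$
Then $\deg\chi_1=l$, any two of $\chi_0,\chi_1,t-1$ generate the unit ideal, and Lemma \ref{finite} applies to $\chi=\chi_0\chi_1$. It suffices to find a conjugate $c$ of $\diag(C,C,1)$ with $\langle c,g\rangle=G$.

\smallskip
\emph{A configuration in $R^2$.} Let $\delta_i$ be the coefficient of $t^i$ in the basis $1,\ldots,t^{l-1}$ of $R$. The form $\ell(r)=\delta_{l-1}(t^2r)$ generates the dual of $R$. Choose successively $\beta_1,\beta_2\in\Z$ so that $u=t^{l-3}+\beta_1t^{l-4}+\beta_2t^{l-5}$ satisfies $\ell(tu)=\ell(t^2u)=0$. Define $X:\Z^4\to R^2$ by its columns and $Y:R^2\to\Z^4$ by its rows:
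\begin{align*}
X_1&=(t^2,0),&X_2&=(0,t^2),&X_3&=(u,0),&X_4&=(0,u),\\
Y_1&=(\delta_2-\delta_3-\delta_0,0),&Y_2&=(0,\delta_2),&Y_3&=(\ell,0),&Y_4&=(0,\ell).
\end{align*}
Then
\begin{equation}\label{mom}
YX=1,\qquad YtX=Yt^{-2}X=-E_{11},\qquad Yt^{-1}X=Yt^2X=0 .
\end{equation}

\smallskip
\emph{The element $c$.} As $n-2k+4\leq n/3$, Lemma \ref{mov} gives a movable lattice $E\oplus W$ with $\rk E=4$ and $\rk W=n-2k$. Write
$$V=E\oplus L\oplus gW,\qquad\textrm{where } L\supseteq gE\oplus W .$$
Let $\Phi:V\to\Z^4$ give the coordinates of the projection onto $E$. The lattice $L$ has rank $2l$, and $(\Phi g^{-1})(gE)=1$. So we can identify $L$ with $R^2$ in such a way that $gE=X$ and $\Phi g^{-1}|_L=Y$. We write $Y=\Phi g^{-1}$ on all of $V$.

Let $\Sigma$ be the direct sum of two copies of $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$, so that $\chi_0(1+\Sigma)=0$. Let $c$ act as $t$ on $L$, trivially on $gW$, and as $(1+\Sigma)^{\pm1}$ on $E$, where $5b\equiv\pm1\pmod 6$. Then $c$ is conjugate to $\diag(C,C,1)$, and $c^{5b}=1+E\Sigma\Phi$. Hence $H=\langle c,g\rangle$ contains
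$$s=gc^{5b}g^{-1}=1+X\Sigma Y .$$

\smallskip
\emph{Generation.} By (\ref{mom}), Lemma \ref{tri}(1) applies to the elements $c^isc^{-i}$, $i=0,1,2$, with
$$U_i=c^iX,\quad \Phi_i=\Sigma Yc^{-i},\quad x=(0,1,0,0)^T,\quad y=(-1,0,0,0).$$
We have $e_i=c^iX_2$ and $f_0=Y_2$. Since $ce_0=e_1$, the lattices $A$ and $\Lambda$ are invariant under $c$ as well as $s$.

Applying $s-1$ to $X_2$ and $Y_2$, we get $X_1\in A$ and $Y_1\in\Lambda$. In particular $L\subseteq A$. Next, $Y_2c^{5-l}X=(0,*,0,1)$, so $Y_2c^{5-l}(s-1)\in\Lambda$ yields $Y_3-Y_4\in\Lambda$. Applying $s-1$ again gives $Y_3,Y_4\in\Lambda$. The projection onto $L$ lies in $\Z[c]$. Therefore $\Lambda$ contains the lattice $L^*$ of all covectors vanishing on $E\oplus gW$.

As $2l>n/2$, the intersection $L\cap gL$ contains a primitive vector. By Lemma \ref{crit}(1), $A$ and $\Lambda$ are $g$-invariant. So $A$ contains $g^{-1}X=E$ and $gW$, whence $A=V$. Finally, $\Lambda$ contains the rows of $Yg=\Phi$, and also $L^*g^{-1}$, which restricts onto the dual of $gW$. Hence $\Lambda=V^*$ and $H=G$.
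\end{proof}

\section{Generation by two conjugates}\label{two}

\begin{propo}\label{twoc}
If $\nu\geq n/2+13$, then two conjugates of $g$ generate $G$.
\end{propo}

The proof occupies this section. We can no longer move $c$ independently of $g$, so all the freedom lies in the data $W,\eta,F$ of Lemma \ref{comm}.

Put $d=n-\nu$, and let $k$ be the odd member of $\{d+8,d+9\}$. Then $2k\leq n-8$. For every $p$, the $\F_p[g]$-module $\F_p^n$ is a direct sum of at most $d$ cyclic modules. There are at most $p^j$ monic irreducible polynomials of degree $j$. So this module has at most $2p^{jd}$ minimal submodules of dimension $j$, and at most $2p^{jd}$ maximal submodules of codimension $j$.

\subsection{The lattice $W$}
There is a movable $W$ of rank $k$, with a summand $W_0$ of rank $5$, such that $(W,gW,g^{-1}W_0)$ is primitive and $\Z[g]W=V$.

To see this, take $W$ at random modulo $p$, and let $W_0$ consist of its first five columns. A failure of the first condition is a relation $\sum q_i(g)w_i=0$, where $q_i$ is a combination of $1,t$ for $i>5$ and of $t^{-1},1,t$ for $i\leq5$. The greatest common divisor of the $q_i$ in $\F_p[t^{\pm1}]$ is a monic polynomial $q$ of degree $j\leq2$ with $q(0)\neq0$. There are at most $p^{j+(2-j)k+5}$ relations with a given $j$, and $\rk q(g)\geq n-jd$. The second condition fails only if $W$ lies in a maximal submodule. By (\ref{unif}),
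$$\varepsilon_p\leq\sum_{j=0}^2p^{2k+5-n-j(k-d-1)}+\sum_{j\geq1}2p^{j(d-k)}\leq p^{-2},$$
so Lemma \ref{sieve} applies.

\subsection{Two covectors}
Consider the bilinear forms $fg^{-1}w$ and $fg^2w$ on $D^\perp\times W$. Modulo any prime, both have rank $\dim(g^{-1}W+W+gW)-2k\geq5$. By Lemma \ref{sieve}, with $\varepsilon_p\leq 2p^{-5}$, there is $f\in D^\perp$ such that each of
$$\pi=fg^{-1}|_W,\qquad\rho=fg^2|_W$$
is primitive. Choose a primitive $v\in W_0$ with
\begin{equation}\label{v}
\pi v=\rho v=fg^{-2}v=0 .
\end{equation}
The second form remains non-zero modulo every prime when each variable is restricted to a summand of corank at most two. So there are $\phi\in D^\perp$ and $u\in W$ with
\begin{equation}\label{u}
\phi g^{-1}v=\phi g^2v=0,\qquad \pi u=\rho u=0,\qquad\phi g^2u=1 .
\end{equation}

\subsection{A projection}
There is a linear map $\Pi:V\to W$ such that
\begin{equation}\label{Pi}
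\Pi|_W=1,\qquad\Pi|_{gW}=0,\qquad\Pi g^{-1}v=-u,\qquad\pi\Pi=fg^{-1}-\phi .
\end{equation}
Indeed, the first three conditions define $\Pi$ on the summand $D\oplus\Z g^{-1}v$, where the fourth holds by (\ref{v}) and (\ref{u}). It can be met on a complement because $\pi$ is primitive.

Let $W'\subseteq W$ be the common kernel of $\pi$, $\rho$ and $\phi g^2$. It is a summand of rank at least $k-3$ containing $v$. For any $Z\in\Hom(V/D,W')$ we may replace $\Pi$ by $\Pi+Z$ and $u$ by $u-Zg^{-1}v$, without affecting (\ref{u}) or (\ref{Pi}). We claim that, for a suitable $Z$,
\begin{equation}\label{obs}
f\textrm{ and the covectors }\psi\Pi\ \ (\psi\in W^*,\ \psi v=0)\textrm{ generate }V^*\textrm{ over }\Z[g].
\end{equation}
Here $W^*=\Hom(W,\Z)$.

If (\ref{obs}) fails modulo $p$, some minimal submodule $N$ of $\F_p^n$ satisfies $fN=0$ and $\Pi N\subseteq\langle v\rangle$. Then $\phi N=0$ by (\ref{Pi}). We show that $N\cap D=0$ modulo $p$. Let $x=w+gw'\in N$ with $w,w'\in W$. Applying $\Pi$ to $x$ and to $g^{-1}x$ gives $w=\lambda v$ and $w'=\lambda u+\mu v$ for some scalars $\lambda,\mu$. Now $0=\phi gx=\lambda$. So $\Pi g^{-2}x=-\mu u$ lies in $\langle v\rangle$, and applying $\phi g^2$ gives $\mu=0$.

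Thus only the submodules $N$ with $N\cap D=0$ need be considered. For such an $N$ of dimension $j$ and random $Z$, the restriction $Z|_N$ is uniformly distributed, and $\Pi N\subseteq\langle v\rangle$ has probability at most $p^{-j(k-4)}$. Hence
$$\varepsilon_p\leq\sum_{j\geq1}2p^{j(d-k+4)}\leq p^{-2},$$
and Lemma \ref{sieve} proves the claim. We fix $\Pi$ and $u$ accordingly.

\subsection{The commutator}
By (\ref{v}) and (\ref{u}), $(u,v)$ is a primitive pair in the kernel of the primitive form $\pi$. Any two such configurations in a lattice of rank $k$ are isomorphic. So $W$ has a new basis $w_i$, $i\in\Z/k$, with dual basis $w_i^*$, such that
$$v=\sum w_i,\qquad u=w_2,\qquad\pi=w_1^*-w_0^* .$$
Put $\eta w_i=w_{i+1}$ and $\epsilon=\sum w_i^*$. As $k$ is odd, $\det\eta=1$. Define
$$\kappa:\End(W)\to\Z[t]/(t^k-1),\qquad\kappa(B)=\sum_{i,j}(w_i^*Bw_j)\,t^{i+j}.$$
Since $\eta w_iw_j^*\eta=w_{i+1}w_{j-1}^*$, the kernel of $\kappa$ consists of the maps $\Xi-\eta\Xi\eta$ with $\Xi\in\End(W)$.

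Let $B=\Pi g^{-1}|_W$, and define $z=\sum z_iw_i$ by $\sum z_it^i=-\kappa(B)$. Then $\epsilon z=-\epsilon Bv=\epsilon u=1$. Apply Lemma \ref{comm} to
$$F=(\eta-1)\Pi+zf,$$
and put $H=\langle g,hgh^{-1}\rangle=\langle g,c\rangle$. We have $M=(\eta-1)B+z\pi$, and therefore
\begin{equation}\label{M}
\kappa(M)=0,\qquad\epsilon F=f,\qquad\epsilon M=\pi=w_1^*(1-\eta),\qquad Mv=(1-\eta)u .
\end{equation}
Moreover, by (\ref{Pi}),
\begin{equation}\label{row}
w_1^*F\equiv-\pi\Pi=\phi-fg^{-1}\pmod{\Z f}.
\end{equation}

Write $M=\Xi-\eta\Xi\eta$. The last two relations in (\ref{M}) give $\epsilon\Xi\in w_1^*+\Z\epsilon$ and $\Xi v\in u+\Z v$. Since $\sum_{j=0}^{k-1}\eta^{\pm j}=v\epsilon$, Lemma \ref{comm}(3) and (\ref{row}) yield
\begin{equation}\label{ck}
c^k-1=(v+g\Xi v)f-gv(fg^{-1}+\epsilon\Xi F)=(v+gu)f-gv\,\phi',
\end{equation}
where $\phi'\in\phi+\Z f$. Note that $\phi'$ also lies in $D^\perp$ and satisfies (\ref{u}).

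\subsection{A triangle}
Put $Q=c^k-1$ and
$$Q'=gQg^{-1}=(gv+g^2u)fg^{-1}-g^2v\,\phi'g^{-1}.$$
Both $f$ and $\phi'$ vanish on $D$, $g^{-1}v$ and $g^2v$, while $fg^2u=0$ and $\phi'g^2u=1$. Hence $Q'Q=0$ and $QQ'=-gv\,fg^{-1}$. By (\ref{c2}) and conjugation by $g$, we get $v\in A(f)$.

As $fc=f$, the lattice $A(f)$ is $c$-invariant. It contains $cv-v=g\eta^{-1}(\eta-1)u$, and $c$ acts on $gW$ through $\eta^{-1}$. So it contains $gI$, where $I=\ker\epsilon$. Equivalently, $I\subseteq A(fg)$.

Since $W=I\oplus\Z u$ and $\pi u=\rho u=0$, there are $w,w'\in I$ with $\rho w=1$ and $\pi w'=1$. For $x\in I$, apply (\ref{c2}) to $T(x,fg)$ and $T(gw,f)$. This gives $x\in A(f)$. Thus
$$I+gI\subseteq A(f),\qquad g^{-1}I+I\subseteq A(fg),\qquad gI\subseteq A(fg^{-1}).$$
It follows that
$$(e_1,e_2,e_3)=\big(w',\ g^{-1}w'-(fg^{-2}w')w',\ gw\big),\qquad(f_1,f_2,f_3)=(fg^{-1},f,fg)$$
is a triangle in $H$. As $fge_3=fce_2=1$, its lattices $A$ and $\Lambda$ are $H$-invariant.

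\subsection{Generation}
The lattice $A$ contains $I+gI$ and $cw'=\eta w'-g\eta^{-1}Mw'$. Here $\epsilon\eta^{-1}Mw'=\pi w'=1$. So $A\supseteq gW$, and $A=V$ because $\Z[g]W=V$.

The lattice $\Lambda$ contains $f$ and $fg^{-1}(c-1)=\pi F$. As $Fc=\eta F$, it contains $\psi F$ for every $\psi\in W^*$ with $\psi v=0$. For $\psi=w_2^*-w_4^*$ we have $\psi Fg^{-1}v=\psi Mv=1$, so (\ref{ck}) gives
$$\psi Fg^{-2}Q\equiv-\phi\pmod{\Z f}.$$
Hence $\phi\in\Lambda$, and $w_1^*F\in\Lambda$ by (\ref{row}). So $\Lambda$ contains $W^*F$, and therefore $W^*(\eta-1)\Pi$. But $W^*(\eta-1)$ is the annihilator of $v$, so $\Lambda=V^*$ by (\ref{obs}). By Lemma \ref{crit}(2), $H=G$. This proves Proposition \ref{twoc}. \qed

\section{Generation by conjugates: the results}\label{results}

We can now assemble the preceding sections.

\begin{theor}\label{main}
Let $n\geq192$, let $g\in G=SL(n,\Z)$ be non-scalar modulo every prime, and put $\nu=\nu(g)$. Then $\alpha_G(g)=\lceil n/\nu\rceil$, except possibly in the following cases:
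\begin{itemize}
\item $n/3\leq\nu<n/3+32$, where $3\leq\alpha_G(g)\leq4$;
\item $n/2\leq\nu<n/2+13$, where $2\leq\alpha_G(g)\leq3$.
\end{itemize}
\end{theor}

\begin{proof}
The lower bounds follow from Lemma \ref{lower}.

Suppose that $\nu\leq n/4$. Put $r_0=12$ if $\nu\leq7$, and $r_0=4$ otherwise. By Propositions \ref{twelve} and \ref{fourc}, $r_0$ conjugates generate a group containing a block of size $r_0\nu$. By Lemmas \ref{mov} and \ref{ext}, each further conjugate increases the size $m$ of the block by $\min(\nu,n-m)$. So $\lceil n/\nu\rceil$ conjugates generate $G$.

Suppose that $\nu>n/4$. Apply Proposition \ref{fourc} with $k_1=\lceil n/4\rceil$, $k_2=\lceil n/2\rceil-k_1$ and $m=n$. This gives $\alpha_G(g)\leq4$. By Proposition \ref{threec}, $\alpha_G(g)\leq3$ if $\nu\geq n/3+32$; as $n\geq192$, this includes all $\nu\geq n/2$. By Proposition \ref{twoc}, $\alpha_G(g)=2$ if $\nu\geq n/2+13$.
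\end{proof}

The second exception cannot be omitted. If $4$ divides $n$, the permutation matrix of a fixed-point-free involution has $\nu=n/2$, and two of its conjugates generate a dihedral group. We do not know whether the first interval contains any true exception. The constants have not been optimized.

Two cases of interest hold in smaller dimensions. The first is the integral form of the bound in \cite{GS}.

\begin{corol}
\begin{enumerate}
\item If $n\geq12$ and $g$ is non-scalar modulo every prime, then $n$ conjugates of $g$ generate $SL(n,\Z)$.
\item If $n\geq28$ and $g$ is cyclic modulo every prime, then two conjugates of $g$ generate $SL(n,\Z)$. This applies to every companion matrix of determinant $1$.
\end{enumerate}
\end{corol}

\begin{proof}
For (1), use Proposition \ref{twelve} and Lemma \ref{ext} with $k=1$. In (2) we have $\nu=n-1$, so Proposition \ref{twoc} applies.
\end{proof}

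Finally, we return to finite groups.

\begin{corol}
Let $n\geq192$ and let $p$ be any prime. The conclusion of Theorem \ref{main} holds for every non-scalar element of $SL(n,p)$, where $\nu$ is the least codimension of its eigenspaces over $\overline\F_p$.
\end{corol}

\begin{proof}
By Lemma \ref{lower} and Theorem \ref{main}, it suffices to lift the element to some $g\in SL(n,\Z)$ which is cyclic modulo every other prime. Up to an automorphism of $SL(n,p)$, the element is a direct sum of $d$ companion matrices. Lift it to an integral matrix which vanishes below the subdiagonal, with $d-1$ subdiagonal entries equal to $p$ and the others equal to $1$.

Some entry of the first row has cofactor prime to $p$. Changing it by a multiple of $p$, we make the determinant congruent to $1$ modulo $p^d$. The $(1,n)$ entry has cofactor $\pm p^{d-1}$, so changing it by a multiple of $p$ makes the determinant equal to $1$. Modulo any other prime all subdiagonal entries are non-zero, and so the matrix is cyclic.
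\end{proof}

\end{document}
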